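# Inductive invariants as barrier certificates: a short proof via one integral inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Chen, Xue, Zhan and Katoen showed that their *invariant barrier-certificate condition* is the weakest condition under which a polynomial barrier certificate defines an inductive invariant. Their proof rests on the invariance criterion of Liu, Zhan and Zhao. The known proofs of that criterion combine a sign argument, for states where some Lie derivative is non-zero, with a harder argument for the remaining states, based on analyticity of solutions or on an auxiliary linear system. We prove the theorem in full by one elementary inequality that serves both kinds of state. The inequality takes a few lines and uses only the fundamental theorem of calculus. The same proof applies to smooth systems and allows the ideal-membership identity behind the condition to be relaxed to an inequality.

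*Keywords:* Barrier certificates, Inductive invariants, Lie derivatives, Differential inequalities

## 1. Introduction

A hybrid system alternates between discrete jumps and continuous motion along differential equations. Such models describe controllers together with the plants they operate, and one usually wants to know that no unsafe state is ever reached. This question is undecidable in general [2], and nonlinear equations can rarely be solved in closed form.

*Barrier certificates* [3] avoid solving the equations. One looks for a function $B$ such that the set $\{B\le 0\}$ contains the initial states, misses the unsafe states, and cannot be left by a trajectory. The last property is *inductive invariance*. It is commonly enforced by a sufficient condition on the first Lie derivative of $B$ [3, 4, 5].

For polynomial data, Wang et al. [1] gave a condition on finitely many Lie derivatives that is also necessary. This is the main theorem of [1] ("Inductive invariance", Section 4.1 there), on which their synthesis method is built. They prove it by showing their condition equivalent to the criterion of Liu, Zhan and Zhao [6], so the analytic work lies in [6].

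The difficulty comes from states at which $B$ and all the inspected Lie derivatives vanish. There is no leading term at such a state whose sign could decide where the trajectory goes. In [6, 7], one shows that *all* Lie derivatives vanish there and then invokes analyticity of the solutions. In [8], one proves that these states form an invariant set, by studying a linear differential system satisfied by the Lie derivatives.

In this paper, we show that these states need no theory of their own. At every zero of $B$, the condition bounds some derivative of $B$ along the trajectory *from above* in terms of lower derivatives that vanish there. Integrating that bound shows that $B$ cannot turn positive.

Our contributions are the following.

- We prove the main theorem of [1] at full strength and without using any result of [1, 6, 7, 8]. The proof needs no analyticity, no closure of an ideal under differentiation, and no Grönwall inequality or uniqueness theorem for an auxiliary system.
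- We show that the same proof works for smooth data under a one-sided hypothesis, and thereby covers several earlier barrier-certificate conditions.

*Paper structure.* Section 2 illustrates the argument on an example, and Section 3 fixes the definitions. The proof is in Sections 4.1 and 4.2, and its extensions are in Section 4.3. Section 5 compares it with earlier proofs, and Section 6 concludes.

## 2. A bird's-eye view

**Example 1 (cusp).** Take the system $\dot x_1=x_1,\ \dot x_2=x_2$, the initial set $\{(x_1-2)^2+x_2^2\le 1\}$ and the unsafe set $\{x_1\le -1\}$. The polynomial $B=x_2^2-x_1^3$ is non-positive on the first set and positive on the second. Its Lie derivatives satisfy
$$\mathcal L_f^1B=3B-x_2^2,\qquad \mathcal L_f^2B=5\,\mathcal L_f^1B-6B .$$

Suppose that some trajectory leaves $\{B\le0\}$. We reach a contradiction in three steps.

**1) Move to the last zero.** Let $g(t)$ be the value of $B$ along the trajectory. After a shift of time, $g(0)=0$ and $g(t)>0$ for small $t>0$.

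**2) Bound one derivative from above.** Away from the origin we have $g'(0)=-x_2^2<0$, so $g'\le0$ for a short time. Put $k=1$ in this case. At the origin we have $g'(0)=0$ and $g''=5g'-6g$. Put $k=2$ in this case. Either way, the derivatives of order below $k$ vanish at $0$, and $g^{(k)}\le 11\max_{j<k}|g^{(j)}|$ near $0$.

**3) Integrate $k$ times.** Write $w=g^{(k)}$. For $t\le1$, each lower derivative is at most $\int_0^t|w|$ in absolute value. Hence $w+|w|\le 22\int_0^t|w|$ near $0$. If $A\ge 0$ denotes the $k$-fold integral of $|w|$, then integrating $k$ times gives $g+A\le 22\,tA$. So $g\le0$ for small $t$, contrary to Step 1.

The general proof consists of the same three steps.

## 3. Mathematical foundations

**Notations.** For a continuous function $u$ on $[0,h]$, put $u^+=\max(u,0)$ and $(Ju)(t)=\int_0^tu(\tau)\,d\tau$. Inequalities and maxima of functions are pointwise. The operator $J$ is linear and preserves inequalities, so $|J^iu|\le J^i|u|$. For $i\ge1$, the function $J^i|u|$ is non-negative and non-decreasing, and therefore
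$$J^{i+1}|u|\ \le\ h\,J^i|u|\qquad(i\ge1).\tag{1}$$
If $g\in C^k[0,h]$ and $g(0)=\dots=g^{(k-1)}(0)=0$, the fundamental theorem of calculus gives
$$g^{(j)}=J^{k-j}g^{(k)}\qquad(0\le j<k).\tag{2}$$

**Differential dynamical systems.** We study
$$\dot x=f(x),\qquad x\in\mathbb R^n,\tag{3}$$
with a polynomial vector field $f$. The trajectory $\xi_{x_0}$ from $x_0$ is considered on an interval $[0,T)$ on which it exists, where $0<T\le\infty$. It makes no difference below whether $T$ is the maximal existence time for $x_0$ or, as in [1], a common horizon.

**Definition 1 (Inductive invariant).** A set $\Psi\subseteq\mathbb R^n$ is an *invariant* of (3) if $\xi_{x_0}(t)\in\Psi$ for all $x_0\in\Psi$ and $t\in[0,T)$.

**Definition 2 (Lie derivative).** Put $\mathcal L_f^0B=B$ and $\mathcal L_f^{j+1}B=\langle\nabla\mathcal L_f^jB,f\rangle$.

By the chain rule, every trajectory $\xi$ satisfies
$$\frac{d^j}{dt^j}B(\xi(t))=\mathcal L_f^jB(\xi(t)).\tag{4}$$

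**Completeness threshold.** For $B\in\mathbb R[x]$, the *completeness threshold* $N$ is the least positive integer such that
$$\mathcal L_f^{N+1}B=\sum_{j=0}^{N}c_j\,\mathcal L_f^jB\qquad\text{for some }c_0,\dots,c_N\in\mathbb R[x].\tag{5}$$

**Remark 1.** Such an $N$ exists because every ascending chain of ideals in $\mathbb R[x]$ stabilizes (Hilbert's basis theorem). This fact is needed only to state the theorem. Our proof works for any $N\ge0$ that satisfies (5), minimal or not.

## 4. Invariant barrier-certificate condition via integration

**Definition 3 (Invariant barrier certificate [1]).** Let $\mathcal X_0,\mathcal X_u\subseteq\mathbb R^n$ be the initial set and the unsafe set. A polynomial $B$ is an *invariant barrier certificate* of (3) if the following hold.

1. (initial) $B\le0$ on $\mathcal X_0$.
2. (consecution) For all $x\in\mathbb R^n$ and $1\le i\le N$,
$$\mathcal L_f^0B(x)=\dots=\mathcal L_f^{i-1}B(x)=0\ \implies\ \mathcal L_f^iB(x)\le0.\tag{6}$$
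3. (separation) $B>0$ on $\mathcal X_u$.

### 4.1. An integral inequality

The following lemma is a form of Chaplygin's comparison principle (see Section 5). We prove it directly.

**Lemma 1 (One-sided bound).** *Let $k\ge1$, $C\ge1$ and $0<h\le 1/(2C)$. Suppose that $g\in C^k[0,h]$ satisfies $g(0)=\dots=g^{(k-1)}(0)=0$ and*
$$g^{(k)}\ \le\ C\max_{0\le j<k}|g^{(j)}|\quad\text{on }[0,h].\tag{7}$$
*Then $g\le0$ on $[0,h]$.*

*Proof.* Put $w=g^{(k)}$. Since $h\le1$, (2) and (1) give $|g^{(j)}|\le J^{k-j}|w|\le J|w|$ for $j<k$. Thus (7) yields $w^+\le C\,J|w|$. Using $g=J^kw$, then $w=2w^+-|w|$, and finally (1), we obtain
$$g\ =\ 2J^kw^+-J^k|w|\ \le\ 2C\,J^{k+1}|w|-J^k|w|\ \le\ (2Ch-1)\,J^k|w|\ \le\ 0.\qquad\square$$

### 4.2. Inductive invariance

**Theorem 1 (Inductive invariance [1]).** *Let $B$ be a polynomial and $\Psi=\{x\mid B(x)\le0\}$.*

1. *If $B$ is an invariant barrier certificate of (3), then $\Psi$ is an invariant.*
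2. *If $\Psi$ is an invariant with $\mathcal X_0\subseteq\Psi$ and $\Psi\cap\mathcal X_u=\emptyset$, then $B$ is an invariant barrier certificate.*

*Proof.* For the first claim, suppose that a trajectory $\xi$ has $B(\xi(0))\le0<B(\xi(b))$ for some $b>0$. Let $s$ be the last zero of $B\circ\xi$ in $[0,b]$, and put $x=\xi(s)$ and $g(t)=B(\xi(s+t))$. Then $s<b$, $g(0)=0$ and $g>0$ on $(0,b-s]$.

Let $k$ be the largest integer in $\{1,\dots,N+1\}$ with $g(0)=\dots=g^{(k-1)}(0)=0$, and let $C=1+\sum_j|c_j(x)|$. By (4) and continuity, (7) holds for all small $h>0$:

- if $k\le N$, then $g^{(k)}(0)\ne0$, so $g^{(k)}(0)<0$ by (6);
- if $k=N+1$, then $g^{(k)}(t)=\sum_{j<k}c_j(\xi(s+t))\,g^{(j)}(t)$ by (5).

Lemma 1 gives $g\le0$ on some $[0,h]$ with $h>0$, a contradiction.

For the second claim, the initial and separation conditions restate $\mathcal X_0\subseteq\Psi$ and $\Psi\cap\mathcal X_u=\emptyset$. Suppose that (6) fails for some $x$ and $i$, and put $g=B\circ\xi_x$. By (4), $g(0)=\dots=g^{(i-1)}(0)=0<g^{(i)}(0)$. By (2), $g=J^ig^{(i)}$ is then positive for small $t>0$. So the trajectory from $x\in\Psi$ leaves $\Psi$, a contradiction. $\square$

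Consequently, any condition on a polynomial $B$ that makes $\{B\le0\}$ an invariant containing $\mathcal X_0$ and missing $\mathcal X_u$ implies Definition 3. In this sense the invariant barrier-certificate condition is the weakest possible.

### 4.3. Generalizations

The proof uses (5) only locally and only as an upper bound. It therefore gives a more general statement.

**Corollary 1 (One-sided threshold).** *Let $f$ and $B$ be $C^\infty$, and let $m\ge0$. Suppose that, for some continuous functions $c_0,\dots,c_m$,*
$$\mathcal L_f^{m+1}B\ \le\ \sum_{j=0}^mc_j\,\mathcal L_f^jB\tag{8}$$
*holds on a neighbourhood of $Z=\{\mathcal L_f^0B=\dots=\mathcal L_f^mB=0\}$. Then $\{B\le0\}$ is an invariant if and only if (6) holds for all $x$ and $1\le i\le m$.*

*Proof.* Repeat the proof of Theorem 1 with $m$ in place of $N$. If $k=m+1$, then $x\in Z$. So (8) holds at $\xi(s+t)$ for small $t$, and it implies (7). $\square$

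**Remark 2.** For $m=0$, consecution is vacuous and (8) reads $\mathcal L_f^1B\le c_0B$. Taking $c_0$ to be zero, a constant or a polynomial gives, respectively, the convex condition of [3], the exponential condition of [4] and the Darboux inequalities of [8].

For general $m$, (8) holds with all $c_j=0$ whenever $\mathcal L_f^{m+1}B<0$ on $Z$. This proves the soundness of the strengthened consecution condition stated in [1, Section 4.1].

**Remark 3.** For smooth data, some hypothesis such as (8) is needed. Take $\dot x=1$ and $B(x)=e^{-1/x^2}$ with $B(0)=0$. Then (6) holds for every $i$, but $\{B\le0\}=\{0\}$ is not an invariant.

**Hybrid systems.** The first part of the proof applies (6) at a single state, which lies on the trajectory. For trajectories confined to the domain of a mode, it thus suffices to require (6) on that domain. Suppose that each mode has such a certificate, and that every jump from the zero sub-level set of one certificate lands in that of the next. Induction on the number of jumps then gives the hybrid safety statement of [1, Section 4.1].

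## 5. Related work

Taly and Tiwari [9] proposed an invariance rule involving infinitely many Lie derivatives, and Liu, Zhan and Zhao [6] made it finite. The proof in [6] expands $B$ along an analytic solution in a convergent Taylor series (Proposition 9 there). It also shows, by differentiating (5) repeatedly, that every higher Lie derivative lies in the same ideal (Theorem 15 there). Wang et al. [1] add a lemma that translates the resulting criterion into (6). None of these three steps occurs in our proof.

Ghorbal and Sogokon [7] streamlined the passage from local to global invariance by real induction. For a closed set this amounts to the standard last-zero argument that we also use. Their local analysis still relies on analyticity and on the saturation of the chain of ideals.

The closest earlier proof is that of Platzer and Tan [8], who already use (5) without power series. They read it as a linear differential system for the vector of Lie derivatives. They then prove that the zero set of this vector is invariant, by a vectorial Darboux rule derived with auxiliary "ghost" equations. States with a non-zero Lie derivative are handled by a separate local-progress argument, and real induction joins the two parts. The recent axiomatization of Panja and Platzer [10] is derived from these local-progress results.

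The works [6, 7, 8, 10] cover general semi-algebraic sets, which we do not. Even when specialized to one inequality, however, each needs a separate result saying that $B$ stays zero along a trajectory from a state where $\mathcal L_f^0B,\dots,\mathcal L_f^NB$ vanish. We neither prove nor use that result. In the proof of invariance, Lemma 1 replaces both it and the sign argument.

Lemma 1 belongs to the classical theory of differential inequalities, and we claim no novelty for its statement. Chaplygin's theorem compares, on a short interval, the solutions of a higher-order linear inequality with those of the corresponding equation, through the positivity of its Cauchy function [11, 12, 13]. Related sign results appear in [14]. Comparison principles have also been used to obtain *sufficient* barrier-certificate conditions, from scalar equations [5] and from quasimonotone systems [15, 16]. What we add is the observation that one short-time comparison, proved by splitting off the positive part of the top derivative, yields the necessary and sufficient condition of [1].

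## 6. Conclusion

We have proved that invariant barrier certificates describe exactly the polynomial zero sub-level sets that are inductive invariants witnessing safety. The proof moves to the last zero of the certificate, bounds one derivative from above, and integrates. Since the bound is one-sided, the order of Lie derivatives to be inspected can be certified by an inequality of the form (8) in place of an ideal-membership test. Whether this lowers the cost of synthesis in practice remains to be studied.
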